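\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{bigquestion}{Question}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\Alph{equation}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\newcommand{\oHom}{\overline{\Hom}}
\newcommand{\K}{\mathbb{C}}
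\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CA}{\mathrm{A}_{\mathrm{con}}}
\newcommand{\LC}{\Lambda_{\mathrm{con}}}
\newcommand{\Def}{\mathcal{D}ef}
\newcommand{\cDef}{c\mathcal{D}ef}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\art}{\mathsf{Art}}
\newcommand{\proart}{\mathsf{pArt}}

\begin{document}
\title{\textsc{Contractions and Acyclic Sheaves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Y$ be a projective morphism with fibres of dimension at most one, such that $\mathbf{R}f_*\cO_X=\cO_Y$. For birational $f$, Donovan and Wemyss proved that the contraction algebras govern noncommutative deformations of the reduced fibres, that they recover the non-isomorphism locus of $f$, and that commutative deformations do not. We give a short proof which uses no derived categories, tilting theory or perverse sheaves. It rests on the vanishing of $H^2$, and on Riemann--Roch for a curve. Both failures of commutative deformation theory are exhibited on one toric $3$-fold, by comparing the degrees of its fibres.
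\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a projective morphism $f\colon X\to Y$ whose fibres have dimension at most one, and for which $\mathbf{R}f_*\cO_X=\cO_Y$. Let $L\subseteq Y$ be the complement of the largest open set over which $f$ is an isomorphism. The main theorem of Donovan and Wemyss in \cite{DW2}, which extends their work on flops \cite{DW1}, says that near a closed point $p$ the locus $L$ is the support of the algebra of noncommutative deformations of the curves above $p$. The statement involves only sheaves and algebras, but its proofs pass through the derived category of $X$.

\begin{bigquestion}
Can the theorem be proved by working with sheaves alone?
\end{bigquestion}

It can, and the proof becomes much shorter. The sheaves being deformed are acyclic, meaning that all their cohomology vanishes, and so their deformations are acyclic too. Two short exact sequences and Riemann--Roch show that acyclic sheaves are the same as modules over the contraction algebra. A deformation then becomes a free module of rank one over the test algebra, and choosing a basis turns it into a homomorphism.

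\subsection{Summary of Results}
Fix a closed point $p\in L$, with scheme-theoretic fibre $C$, and let $C_1,\hdots,C_n\cong\PP^1$ be the reduced components of $C$. Write $\Def$ for the functor of simultaneous noncommutative deformations of the sheaves $\cO_{C_i}(-1)$, defined on the category $\art_n$ of artinian $n$-pointed algebras. The contraction algebra $\CA$ at $p$, and its analogue $\LC$ over an affine neighbourhood $\Spec R$ of $p$, are those of \cite{DW2}; their definitions are recalled in \S\ref{sec:setup}. Let $\fR$ be the completion of $R$ at $p$.

\begin{thm}[=\ref{prorep}]\label{intro prorep}
The algebra $\CA$ prorepresents the noncommutative deformations of the reduced fibre. Precisely, naturally in $\Gamma\in\art_n$,
\[
\Def(\Gamma)\cong\Hom_{\proart_n}(\CA,\Gamma)/\text{conjugation},
\qquad
\Def^{\fr}(\Gamma)\cong\Hom_{\proart_n}(\CA,\Gamma),
\]
where $\Def^{\fr}$ is the functor of framed deformations.
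\end{thm}

In \cite{DW2} the first bijection is printed without the quotient by conjugation. The need for either this quotient or a framing is known \cite{Segal,Booth1,BB2}, and in \ref{conj needed} we check that the statement is false if both are omitted. The functor $\Def$ still determines $\CA$, by \ref{unique}, so the geometric consequences are unaffected.

\begin{thm}\label{intro supp}
With notation as above, the following hold.
\begin{enumerate}
\item \textnormal{(=\ref{support})} $\Supp_R\LC=L\cap\Spec R$.
\item \textnormal{(=\ref{complete support})} The completion of $\LC$ at $p$ is Morita equivalent to $\CA$.
\item \textnormal{(=\ref{complete support})} $\Supp_{\fR}\CA$ is the preimage of $L$ in $\Spec\fR$, and so its dimension is that of $L$ at $p$.
\end{enumerate}
\end{thm}

\begin{cor}[=\ref{contraction}, contraction theorem]
The functor $\Def$ is representable if and only if $\dim_{\K}\CA<\infty$, if and only if $p$ is isolated in $L$. For a birational morphism of $3$-folds, this happens exactly when no divisor is contracted over some neighbourhood of $p$.
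\end{cor}

The remaining part of the theorem is negative. Write $\cDef$ for the restriction of $\Def$ to commutative test algebras, and $\cDef^{\cO_C}$ for the classical deformation functor of $\cO_C$.

\begin{prop}[=\ref{toric}]
There is a birational contraction of normal $3$-folds, with irreducible fibres, for which $L$ is a curve through $p$ and yet both $\cDef$ and $\cDef^{\cO_C}$ are represented by finite dimensional algebras.
\end{prop}

\subsection{Comparing Proofs}
The table lists the steps of the original proof, together with their replacements.
\begin{center}
\small
\begin{tabular}{lll}
\toprule
\textbf{Step}&\textbf{In \cite{DW2}}&\textbf{Here}\\
\midrule
Sheaves to modules&Tilting equivalence&Right exactness of $H^1$, and degrees\\
Simple modules&Classification in \cite{VdB}&A count of degrees\\
Prorepresentability&Chain of DG quasi-isomorphisms&Choice of a basis\\
Support&Balmer's reconstruction theorem&Ampleness of a determinant\\
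Counterexamples&$A_4$-Hilb and its McKay quiver&Curves of degrees $1$, $3$ and $4$\\
\bottomrule
\end{tabular}
\end{center}

Several later treatments exist, and the closest are those of Bodzenta--Bondal and of Kawamata. The category of acyclic sheaves goes back to Bridgeland \cite{Bridgeland} and Van den Bergh \cite{VdB}. Using glued t-structures and the projective generator for perverse sheaves, Bodzenta and Bondal \cite{BB1} construct a projective generator for this category, and identify its endomorphism ring with the contraction algebra. In \cite{BB2} they find its simple objects, and show that it ind-represents a categorified deformation functor. Kawamata \cite{Kawamata} works in perverse sheaves, via the tilting equivalence and the classification of projectives and simples in \cite{VdB}. He shows that the sheaf $\cP$ used below is the versal deformation, and deduces the criterion for finite dimensionality. A global form of \ref{intro supp}, by descent of a tilting bundle to the base, is in \cite{DW3}, and a derived form of \ref{intro prorep} is in \cite{Booth2}.

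Thus the sheaf $\cP$, the statement of the equivalence \ref{equivalence}, and the idea of applying it to deformations are due to these authors. The elementary arguments with $H^1$, and the reduction to a closed fibre, are taken from \cite[\S3.1, \S3.2]{VdB}. The contribution here is to remove the theory on which the earlier proofs stand. We compute $\End\cP$ directly, and the single formula \ref{RR} replaces both the generation theorem for the tilting bundle and the classification of perverse projectives and simples. The same formula explains why commutative deformations of the reduced fibre fail.

\subsection{Structure of the Paper}
In \S\ref{sec:defs} we define the deformation functor, and reconcile it with the Maurer--Cartan definition used in \cite{DW2}. Acyclic sheaves and prorepresentability are treated in \S\ref{sec:reduced}, the locus $L$ in \S\ref{sec:locus}, and the counterexamples in \S\ref{sec:examples}.

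\subsection{Conventions}
Schemes are noetherian over $\K$, and algebras and bimodules are over $\K$. Maps are composed as functions, and $\fmod A$ is the category of finitely generated right $A$-modules. The reverse order of composition is used in \cite{DW2}, which replaces algebras by their opposites. The degree of a vector bundle on a curve is that of its determinant.

\section{Flat and DG Deformations}\label{sec:defs}

The material in this section is standard, see \cite{Laudal,ELO,BB2}, and does not involve $f$. Proofs are included to keep the paper self-contained.

\subsection{Flat Deformations}
An \emph{$n$-pointed algebra} is an algebra $\Gamma$ with homomorphisms $\K^n\to\Gamma\to\K^n$ composing to the identity, and morphisms must respect both maps. We write $e_1,\hdots,e_n\in\Gamma$ for the resulting idempotents, and $\n$ for the kernel of $\Gamma\to\K^n$. The category $\art_n$ consists of the finite dimensional $\Gamma$ with $\n$ nilpotent, and $\proart_n$ consists of those with $\Gamma=\varprojlim\Gamma/\n^r$ and all $\Gamma/\n^r\in\art_n$.

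For $\Gamma\in\art_n$, a \emph{$\Gamma$-sheaf} on a scheme $X$ is a quasi-coherent sheaf $\cF$ with an algebra map $\Gamma\to\End\cF$. It is \emph{flat} if $-\otimes_\Gamma\cF$ is exact on $\fmod\Gamma$, and its \emph{reduction} is the $\K^n$-sheaf $\cF/\n\cF$. Fix $E_1,\hdots,E_n\in\coh X$, and regard $E:=\bigoplus E_i$ as a $\K^n$-sheaf.

\begin{defin}
A \emph{deformation} of $E$ over $\Gamma$ is a flat $\Gamma$-sheaf $\cF$ with an isomorphism of $\K^n$-sheaves $\cF/\n\cF\cong E$. The set of isomorphism classes of deformations is $\Def(\Gamma)$, and a morphism $\Gamma\to\Gamma'$ acts by $\Gamma'\otimes_\Gamma-$.
\end{defin}

Tensoring a deformation $\cF$ with a composition series of $\Gamma$ shows that
\begin{equation}\label{filtration}
\cF\text{ has a filtration with $\dim_{\K}\Gamma$ factors, each isomorphic to some }E_i.
\end{equation}

Two morphisms $\phi,\phi'\colon A\to\Gamma$ are \emph{conjugate} if $\phi'=u\phi u^{-1}$ for some $u$ in the group $G(\Gamma):=1+\bigoplus_i e_i\n e_i$. Let $\oHom(A,\Gamma)$ be the set of conjugacy classes. We say that $A\in\proart_n$ \emph{prorepresents} $\Def$ if $\Def\cong\oHom(A,-)$ on $\art_n$, and that $\Def$ is \emph{representable} if such an $A$ exists in $\art_n$.

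\begin{lemma}\label{unique}
If $A,B\in\proart_n$ and $\oHom(A,-)\cong\oHom(B,-)$ on $\art_n$, then $A\cong B$.
\end{lemma}
\begin{proof}
Apply Yoneda's lemma in the category of those $\Gamma\in\art_n$ with $\n^r=0$, with conjugacy classes as morphisms. A homomorphism invertible up to conjugation is invertible, so we obtain isomorphisms $A/\n_A^r\cong B/\n_B^r$, which are compatible up to conjugation as $r$ varies. Conjugating elements lift along surjections, so these isomorphisms can be made compatible one after another. Now take the limit.
\end{proof}

\subsection{DG Deformations}
This subsection serves only to match definitions. Choose injective resolutions $E_i\to I_i$ in $\Qcoh X$, let $I:=\bigoplus I_i$ with differential $d$, and put $I_\Gamma:=\bigoplus_i\Gamma e_i\otimes_{\K}I_i$. In \cite{DW2}, a deformation is a gauge class of Maurer--Cartan elements $\xi$ of
\[
\mathfrak{g}:=\textstyle\bigoplus_{i,j}\Hom^\bullet(I_i,I_j)\otimes_{\K}e_i\n e_j.
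\]
This is the space of graded $\Gamma$-linear endomorphisms of $I_\Gamma$ with reduction zero. The Maurer--Cartan equation says that $D:=d+\xi$ has square zero, and the gauge action conjugates $D$ by $\exp\mathfrak{g}^0=1+\mathfrak{g}^0$. So the gauge classes are the $\Gamma$-linear differentials $D$ on $I_\Gamma$ lifting $d$, up to isomorphisms of complexes lifting the identity.

\begin{lemma}\label{MC}
Taking $H^0(I_\Gamma,D)$ gives a natural bijection from gauge classes to $\Def(\Gamma)$.
\end{lemma}
\begin{proof}
We begin with two observations about flat $\Gamma$-sheaves.

(a) If a map $u$ between them has injective reduction, then $W\otimes_\Gamma u$ is injective for all $W\in\fmod\Gamma$, by induction on length. So $u$ is injective, and its cokernel is flat by the snake lemma.

(b) For a finite dimensional left $\Gamma$-module $V$ we have $\Hom_\Gamma(\cF,V\otimes_{\K}I_i^k)=\Hom(V^*\otimes_\Gamma\cF,I_i^k)$. For flat $\cF$ this is exact in $V$. Applying this to $\Gamma e_i\twoheadrightarrow(\Gamma/\n)e_i$, every $\K^n$-linear map $\cF/\n\cF\to I^k$ lifts to a $\Gamma$-linear map $\cF\to I^k_\Gamma$. The same formula shows that $\Hom_\Gamma(-,I^k_\Gamma)$ is exact on short exact sequences of flat $\Gamma$-sheaves.

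Given $D$ and $W\in\fmod\Gamma$, the complex $W\otimes_\Gamma I_\Gamma$ is an iterated extension of the $I_i$, so has cohomology only in degree zero. Hence $W\mapsto H^0(W\otimes_\Gamma I_\Gamma)$ is exact, and so equals $-\otimes_\Gamma H^0(I_\Gamma)$, as is seen from a free presentation of $W$. Thus $H^0(I_\Gamma)$ is a deformation, naturally in $\Gamma$.

For surjectivity, take a deformation $\cF$, and use (b) to lift $E\hookrightarrow I^0$ to $\cF\to I^0_\Gamma$. By (a) this is injective, with flat cokernel reducing to $I^0/E$. Lift $I^0/E\hookrightarrow I^1$ in the same way, and continue. This produces $D$ with $H^0(I_\Gamma,D)=\cF$.

For injectivity, note that the cocycle sheaves of any $D$ are flat, by (a) and induction. By (b), an isomorphism of deformations therefore extends to a $\Gamma$-linear chain map $g\colon(I_\Gamma,D)\to(I_\Gamma,D')$. Its reduction induces the identity on $E$, so equals $1+dh+hd$ for some $\K^n$-linear $h$. Extending $h$ to $I_\Gamma$, the chain map $g-D'h-hD$ lifts the identity, as required.
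\end{proof}

\section{Acyclic Sheaves and Reduced Fibres}\label{sec:reduced}

In this section we identify acyclic sheaves with modules over the contraction algebra, and then read off the deformations of the reduced fibre.

\subsection{Setup}\label{sec:setup}
Throughout, $f\colon X\to Y$ and $L$ are as in the introduction. Neither normality nor birationality is needed. The closed point $p\in L$ is taken to have residue field $\K$, which is automatic for varieties. Every fibre over $L$ has dimension one, since near a point with finite fibre $f$ is finite, and hence is an isomorphism because $f_*\cO_X=\cO_Y$.

Restricting to an affine open subset of $Y$ gives the following.

\begin{setup}\label{affine}
(Affine) The morphism $f\colon U\to\Spec R$ is projective with fibres of dimension at most one, $H^0(\cO_U)=R$ and $H^1(\cO_U)=0$.
\end{setup}

Coherent sheaves on $U$ have finitely generated cohomology, which vanishes in degrees at least two \cite[III.5.2, III.11.2]{Hartshorne}. Hence
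\begin{equation}\label{quot}
\text{if $H^1(\cF)=0$, then $H^1$ vanishes on every quotient of }\cF^{\oplus a}.
\end{equation}
If $\cW$ is a vector bundle with $\cW^*$ globally generated, then $\cW^*\otimes\cF$ is such a quotient, and so
\begin{equation}\label{ext}
H^1(\cF)=0\quad\Longrightarrow\quad\Ext^1(\cW,\cF)=0.
\end{equation}

\begin{defin}\label{admissible}
A vector bundle $\cN$ on $U$ is \emph{admissible} if $\cN^*$ is globally generated, $\det\cN^*$ is ample, and $H^1(\cN)=0$. Its \emph{contraction algebra} is
\[
\LC:=\End(\cO_U\oplus\cN)/[\cO_U]\cong\End(\cN)/[\cO_U],
\]
where $[\cO_U]$ is the ideal of maps which factor through some $\cO_U^{\oplus a}$.
\end{defin}

The bundles $\cO_U\oplus\cN$ used to define $\LC$ in \cite{DW2} are those with $\cN$ admissible \cite[3.2.7]{VdB}. They are constructed as follows \cite[3.2.5]{VdB}. For a globally generated line bundle $\cL$, a set of $r$ generators of $H^1(\cL^*)$ defines an extension
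\begin{equation}\label{universal}
0\to\cO_U^{\oplus r}\to\cM\to\cL\to0.
\end{equation}
Then $\det\cM=\cL$, and $\cM$ is globally generated since $H^1(\cO_U)=0$. In the dual sequence the connecting map $R^{\oplus r}\to H^1(\cL^*)$ is onto, so $H^1(\cM^*)=0$. Thus $\cM^*$ is admissible whenever $\cL$ is ample.

Since $\LC$ is the cokernel of $H^0(\cN)\otimes_RH^0(\cN^*)\to H^0(\cN\otimes\cN^*)$, it is a finite $R$-module, and its formation commutes with flat base change of $R$. Such a base change also preserves \ref{affine} and admissibility. In particular, the following is an instance of \ref{affine}.

\begin{setup}\label{complete}
(Complete local) Let $(\fR,\m)$ be the completion of $\cO_{Y,p}$, let $\fU\to\Spec\fR$ be the base change of $f$, and let $C_1,\hdots,C_n$ be the reduced components of the closed fibre $C$.
\end{setup}

The fibre is connected, and $H^1(\cO_{C_i})=0$ by \eqref{quot}, so each $C_i\cong\PP^1$. From now on $E_i:=\cO_{C_i}(-1)$. The definition of $\CA$ uses the classical description of line bundles on $\fU$: taking degrees on the $C_i$ gives $\operatorname{Pic}\fU\cong\mathbb{Z}^n$, and a line bundle is globally generated if its degrees are non-negative, and ample if they are positive \cite[\S3.4]{VdB}.

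\begin{defin}\label{Acon}
Let $\cL_i$ be the line bundle on $\fU$ of degree $\delta_{ij}$ on $C_j$, let $\cM_i$ be obtained from it by \eqref{universal}, and set $\cN_i:=\cM_i^*$. Then $\CA$ is the contraction algebra of the admissible bundle $\bigoplus_{i=1}^n\cN_i$. We write $e_i\in\CA$ for the class of the projection onto $\cN_i$.
\end{defin}

Minimal sets of generators are used in \cite{DW2}. As $\fR$ is local, redundant generators only add trivial summands to $\cN_i$, and so do not change $\CA$.

\subsection{Acyclic Sheaves as Modules}
In the setup \ref{affine}, consider the full subcategory
\[
\cC_U:=\{\cF\in\coh U\mid H^0(\cF)=H^1(\cF)=0\}.
\]
The image of a map in $\cC_U$ has no $H^0$, being a subsheaf of the target, and no $H^1$, by \eqref{quot}. The long exact sequence then shows that $\cC_U$ is closed under kernels, cokernels and extensions.

\begin{lemma}\label{RR}
Let $\m\subset R$ be a maximal ideal, and let $Z_1,\hdots,Z_s$ be the integral curves in the fibre over $\m$. Suppose that $\cF\in\cC_U$ is killed by $\m$, and has length $\ell_j$ at the generic point of $Z_j$. If $\cW$ is a vector bundle with $\cW^*$ globally generated, then
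\[
\dim_{R/\m}\Hom(\cW,\cF)=\textstyle\sum_j\ell_j\deg(\cW^*|_{Z_j}).
\]
\end{lemma}
\begin{proof}
Every coherent sheaf $\cF$ on the fibre satisfies the Riemann--Roch formula
\[
\chi(\cW^*\otimes\cF)-\rk(\cW)\chi(\cF)=\textstyle\sum_j\ell_j\deg(\cW^*|_{Z_j}),
\]
since both sides are additive, and they agree on skyscrapers and on the $\cO_{Z_j}$. In our case $\chi(\cF)=0$, and $H^1(\cW^*\otimes\cF)=0$ by \eqref{ext}.
\end{proof}

\begin{thm}\label{equivalence}
In the setup \ref{affine}, for any admissible $\cN$ the functor $\Phi:=\Hom(\cN,-)$ is an $R$-linear equivalence $\cC_U\to\fmod\LC$.
\end{thm}
\begin{proof}
Generators of $H^0(\cN)$ give a map $\cO_U^{\oplus a}\to\cN$. Write $\cG$ for its image, so that there are exact sequences
\[
0\to\cK\to\cO_U^{\oplus a}\to\cG\to0,\qquad 0\to\cG\to\cN\to\cP\to0.
\]
By construction $R^{\oplus a}$ surjects onto $H^0(\cG)=H^0(\cN)$, so $H^1(\cK)=0$. Also $H^1(\cG)=H^1(\cP)=0$ by \eqref{quot}. It follows that $H^0(\cP)=0$, so $\cP\in\cC_U$. A map from $\cN$ to a sheaf without sections kills $\cG$, and thus $\Phi=\Hom(\cP,-)$ on $\cC_U$. This functor is exact by \eqref{ext}.

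Applying \eqref{ext} to $\cK$ and to $\cG$ gives an exact sequence
\[
\Hom(\cN,\cO_U^{\oplus a})\to\End(\cN)\to\Hom(\cN,\cP)=\End(\cP)\to0.
\]
So the ring map $\End(\cN)\to\End(\cP)$ is onto, with kernel contained in $[\cO_U]$. Conversely every element of $[\cO_U]$ has image in $\cG$. Hence $\End(\cP)=\LC$.

Next, let $0\neq\cF\in\cC_U$. The image in $\Spec R$ of a closed point of $\Supp\cF$ is a maximal ideal $\m$ with $\cF/\m\cF\neq0$. This quotient lies in $\cC_U$, being the cokernel of a map $\cF^{\oplus b}\to\cF$. As it has no sections, its support contains a curve. Since $\det\cN^*$ is ample, \ref{RR} gives $\Phi(\cF/\m\cF)\neq0$, and so $\Phi(\cF)\neq0$ by exactness.

The rest is Morita's argument. Generators of $\Phi(\cF)$ give a map $\cP^{\oplus c}\to\cF$ whose cokernel is killed by $\Phi$, and so is zero. Thus each object of $\cC_U$ is the cokernel of a map between finite sums of copies of $\cP$. The exact functor $\Phi$ identifies such maps with matrices over $\LC$, and $\Hom(\cP,\cF)=\Hom_{\LC}(\Phi\cP,\Phi\cF)$. Hence $\Phi$ is fully faithful and essentially surjective.
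\end{proof}

\subsection{Prorepresentability}
In this subsection we work in the setup \ref{complete}, with $\cN=\bigoplus\cN_i$. The $E_i$ are acyclic, and we put $S_i:=\Phi(E_i)\in\fmod\CA$.

Recall that if $B$ is a module-finite $\fR$-algebra, then $(\rad B)^r\subseteq\m B\subseteq\rad B$ for some $r$, so $B$ is $\rad B$-adically complete. If its only idempotents are $0\neq1$, then $B$ is local \cite[\S20, \S21]{Lam}.

\begin{lemma}\label{simples}
Each $S_j$ is one-dimensional, with $e_i$ acting as $\delta_{ij}$, and these are all the simple $\CA$-modules. With the augmentation given by its action on the $S_j$, the algebra $\CA$ belongs to $\proart_n$.
\end{lemma}
\begin{proof}
By \ref{RR}, $S_je_i=\Hom(\cN_i,E_j)$ has dimension $\delta_{ij}$. So the $S_j$ are $n$ distinct simples, and we must show that there are at most $n$.

Decompose $\cN=\bigoplus\cW_a$ into indecomposable bundles, with corresponding idempotents $\varepsilon_a\in\CA$. Each $\End(\cW_a)$ is local, so its quotient $\varepsilon_a\CA\varepsilon_a$ is local or zero. Therefore $\varepsilon_a\CA$ has at most one simple quotient. Any simple module $S=\Phi(\cF)$ is a quotient of some $\varepsilon_a\CA$, and then $\Hom(\cW_a,\cF)=S\varepsilon_a\neq0$. Since $\m$ kills $S$, it kills $\cF$, and so by \ref{RR} the bundle $\cW_a^*$ has positive degree on some $C_j$. But the integers $\deg(\cW_a^*|_{C_j})$ are non-negative, and their sum over all $a$ and $j$ is $n$. Hence at most $n$ indices $a$ can occur.

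It follows that the augmentation ideal is $\rad\CA$, which gives the last claim.
\end{proof}

By \eqref{filtration}, a deformation $\cF$ of $E$, on either $X$ or $\fU$, is a coherent sheaf on some thickened fibre $X\times_Y\Spec\fR/\m^r$. So $X$ and $\fU$ have the same deformations, and again by \eqref{filtration} these lie in $\cC_{\fU}$. Fix a basis vector $s_i$ of each $S_i=\Hom(\cN_i,E_i)$.

\begin{defin}
A \emph{framing} of a deformation $\cF$ is a collection of maps $m_i\colon\cN_i\to e_i\cF$ lifting the $s_i$. The set of isomorphism classes of framed deformations over $\Gamma$ is $\Def^{\fr}(\Gamma)$.
\end{defin}

\begin{thm}\label{prorep}
There are isomorphisms of functors on $\art_n$
\[
\Def^{\fr}\cong\Hom_{\proart_n}(\CA,-)\qquad\text{and}\qquad\Def\cong\oHom(\CA,-).
\]
\end{thm}
\begin{proof}
Let $\cF\in\cC_{\fU}$ be a $\Gamma$-sheaf. A free presentation of $W\in\fmod\Gamma$ shows that $W\otimes_\Gamma\cF$ lies in $\cC_{\fU}$, and that $\Phi$ takes it to $W\otimes_\Gamma\Phi(\cF)$. Thus by \ref{equivalence}, deformations over $\Gamma$ correspond to $\Gamma$-$\CA$-bimodules $M$, finite over $\CA$ and flat over $\Gamma$, with a bimodule isomorphism $M/\n M\cong\bigoplus S_i$. A framing is a choice of lifts $m_i\in e_iMe_i$ of the $s_i$, so framings exist.

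Given a framing, put $m:=\sum m_i$. Then $e_im=m_i=me_i$, so $\Gamma m=M$ by Nakayama's lemma. Since $\dim_{\K}M=\dim_{\K}\Gamma$ by \eqref{filtration}, the element $m$ is a basis of $M$ over $\Gamma$. The equation
\[
ma=\phi(a)m
\]
therefore defines an algebra homomorphism $\phi\colon\CA\to\Gamma$. It sends $e_i$ to $e_i$, and reducing modulo $\n$ shows that it respects the augmentations. Conversely, a morphism $\phi$ makes $\Gamma$ into such a bimodule, framed by $m_i=e_i$. These constructions are mutually inverse and natural in $\Gamma$, which gives the first isomorphism.

The framings of $M$ correspond to the elements $um$ with $u\in1+\n$ commuting with every $e_i$, that is, with $u\in G(\Gamma)$. Replacing $m$ by $um$ replaces $\phi$ by $u\phi u^{-1}$, which gives the second.
\end{proof}

\section{Recovering the Contracted Locus}\label{sec:locus}

It remains to find the support of the contraction algebra. Over an affine base, this can be read directly from \ref{admissible}.

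\begin{thm}\label{support}
If $\Spec R\subseteq Y$ is an affine open subset, and $\cN$ is an admissible bundle on its preimage $U$, then $\Supp_R\LC=L\cap\Spec R$.
\end{thm}
\begin{proof}
Both sides are closed, and are compatible with shrinking $\Spec R$. So it suffices to show that $\LC=0$ if and only if $U\to\Spec R$ is an isomorphism. By definition, $\LC=0$ means that $\cN$ is a summand of some $\cO_U^{\oplus a}$, and this certainly holds when $U$ is affine.

Conversely, suppose that $\cN$ is such a summand. Since $\End(\cO_U^{\oplus a})=M_a(R)$, it is the pullback of a projective $R$-module. The ample bundle $\det\cN^*$ is then trivial on every fibre, so the fibres are finite. Hence $U$ is finite over $R$, and $U=\Spec H^0(\cO_U)=\Spec R$.
\end{proof}

\begin{cor}\label{complete support}
If moreover $p\in\Spec R$, then $\LC\otimes_R\fR$ is Morita equivalent to $\CA$. The support of $\CA$ is the preimage of $L$ in $\Spec\fR$, and its dimension is that of $L$ at $p$.
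\end{cor}
\begin{proof}
Both algebras are contraction algebras of admissible bundles on $\fU$, so by \ref{equivalence} both module categories are $\fR$-linearly equivalent to $\cC_{\fU}$. In particular the two algebras have the same annihilator in $\fR$, and so the same support. By \ref{support} this support is the preimage of $L$. Finally, completion preserves the dimension of a local ring.
\end{proof}

\begin{cor}[Contraction Theorem]\label{contraction}
The following are equivalent.
\begin{enumerate}
\item The functor $\Def$ is representable.
\item $\dim_{\K}\CA<\infty$.
\item The point $p$ is isolated in $L$.
\end{enumerate}
If $f$ is a birational morphism of integral schemes and $\dim X=3$, they are also equivalent to the following.
\begin{enumerate}
\item[(4)] Over some neighbourhood of $p$, no divisor is contracted.
\end{enumerate}
\end{cor}
\begin{proof}
(1)$\Leftrightarrow$(2) follows from \ref{prorep} and \ref{unique}, and (2)$\Leftrightarrow$(3) from \ref{complete support}, since $\CA$ is a finite $\fR$-module.

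If (3) holds, then over a neighbourhood of $p$ only the curve $C$ is contracted. If not, $p$ lies on a component $Z$ of $L$ of positive dimension. The fibre over the generic point of $Z$ contains an irreducible curve. Its closure $D\subseteq X$ maps onto $Z$ with one-dimensional generic fibre, so $\dim D\geq2$, and $D\neq X$ because $f$ is birational. Thus $D$ is a contracted divisor, and it meets the fibre over $p$.
\end{proof}

For a birational morphism of three-dimensional varieties, the same argument together with \ref{support} shows that $\dim_{\K}\LC<\infty$ exactly when no divisor is contracted over $\Spec R$.

\section{Examples}\label{sec:examples}

We first show that \ref{contraction} is false for both commutative deformation functors, and then that conjugation cannot be dropped from \ref{prorep}.

\subsection{Commutative Deformations}
We use the flattening stratification \cite[Lecture 8]{Mumford}. In the setup \ref{affine}, with an ample line bundle fixed, it provides a locally closed subscheme $\Sigma\subseteq\Spec R$ such that a morphism $T\to\Spec R$ factors through $\Sigma$ if and only if $U_T\to T$ is flat, with the same Hilbert polynomial as the fibre $C$ over $p$.

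\begin{lemma}\label{stratum}
The functor $\cDef^{\cO_C}$ is prorepresented by the completion of $\cO_{\Sigma,p}$.
\end{lemma}
\begin{proof}
Both $\cO_C$ and the ideal sheaf of $C$ are globally generated, so \eqref{quot} gives $H^1(\cO_C)=0$ and $H^0(\cO_C)=\K$. Let $\cF$ be a deformation of $\cO_C$ over a commutative $\Gamma\in\art_1$. Each $W\otimes_\Gamma\cF$ is an iterated extension of copies of $\cO_C$, so $W\mapsto H^0(W\otimes_\Gamma\cF)$ is exact on $\fmod\Gamma$. Hence $H^0(\cF)$ is free of rank one over $\Gamma$, with basis any lift $m$ of $1\in H^0(\cO_C)$, and $R$ acts on it through a homomorphism $\phi\colon R\to\Gamma$ centred at $p$.

The section $m$ induces a map $\Gamma\otimes_R\cO_U\to\cF$ whose reduction is an isomorphism. As $\cF$ is flat and $\n$ is nilpotent, the map is itself an isomorphism. So deformations correspond bijectively to those $\phi$ centred at $p$ for which $\Gamma\otimes_R\cO_U$ is flat over $\Gamma$, that is, to those which factor through $\Sigma$.
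\end{proof}

\begin{example}[Neither functor detects a divisor]\label{toric}
Let $\mu_3$ act on $\mathbb{A}^3$ with weights $(1,2,1)$ on the coordinates $(x,y,t)$, let $B$ be the blowup of the line $x=y=0$, and consider
\[
f\colon X:=B/\mu_3\longrightarrow Y:=\mathbb{A}^3/\mu_3=\Spec R.
\]
This is a birational morphism of normal $3$-folds, and $\mathbf{R}f_*\cO_X=\cO_Y$ since $H^i(\cO_X)=H^i(\cO_B)^{\mu_3}$. Together with $[x^3:y^3]$ it defines a finite map $X\to Y\times\PP^1$. So $f$ is projective, and the pullback $\cL$ of $\cO(1)$ is ample and globally generated. The locus $L$ is the image of the $t$-axis, which is a curve. Let $p$ be the image of the origin. We compute three degrees of $\cL$.

\begin{itemize}
\item The action is free away from the origin. So the scheme-theoretic fibre over a closed point $q\in L\setminus\{p\}$ is a copy of $\PP^1$ with coordinates $[x:y]$, and has degree $3$.
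\item The reduced fibre over $p$ is $C_1=\PP^1/\mu_3$, and has degree $1$.
\item Put $w=y/x$, $a=x/w$ and $b=t/w$. The open subset $w^3\neq0,\infty$ of $X$ is $\Spec\K[a,b,w^{\pm3}]$, and on it an invariant monomial $x^iy^jt^k$ is a unit times $a^{i+j}b^k$. The only invariant monomials of degree one or two are $xy$ and $yt$, and $t^3$ is invariant. So the ideal of $C$ is $(a^2,ab,b^3)$ on this open set, and $C$ has degree $4$.
\end{itemize}

No other closed fibre has degree $4$, so $\Sigma$ is supported at $p$. By \ref{stratum}, $\cDef^{\cO_C}$ is represented by a finite dimensional algebra.

Now form $\LC$ from $\cL$ using \eqref{universal}. Since $\cL$ has degree one on $C_1$, we have $\CA=\LC\otimes_R\fR$. If a closed point $q$ lies in the support of the abelianisation $\LC^{\ab}$, then $\LC$ has a one-dimensional module killed by the ideal of $q$. But for $q\neq p$, \ref{equivalence} and \ref{RR} show that every finite module killed by this ideal has dimension divisible by $3$. Hence $\LC^{\ab}$ is supported at $p$, and $\CA^{\ab}$ is finite dimensional. Conjugation is trivial in a commutative algebra, so by \ref{prorep} this algebra represents $\cDef$.
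\end{example}

\begin{remark}
As in \cite{DW2}, the failure of $\cDef$ also occurs with $X$ smooth; compare the $cD_4$ example in \cite{DW3}. Let $Y\subset\mathbb{A}^4$ be $z^2+sxy+x^3+y^3=0$, and let $X$ be its strict transform in the blowup $B'\subset\mathbb{A}^4\times\PP^2$ of the $s$-axis. Writing $(x,y,z)=\lambda(x',y',z')$, the equation of $X$ is
\[
z'^2+sx'y'+\lambda(x'^3+y'^3)=0.
\]
Its derivatives in $s$ and $\lambda$ have no common zero on $X$, so $X$ is smooth. Both $\cO_{B'}$ and $\cO_{B'}(-X)=\cO(-2)$ have no higher cohomology, which gives $\mathbf{R}f_*\cO_X=\cO_Y$. The fibres over the $s$-axis are smooth conics, apart from a double line at $s=0$. The last paragraph of \ref{toric} now applies to $\cL=\cO(1)$, with $2$ in place of $3$.
\end{remark}

\subsection{The Role of Conjugation}

\begin{example}\label{conj needed}
Let $f$ be the blowup of a line in $\mathbb{A}^3$. Then $n=1$, and $\CA\neq\K$ by \ref{complete support}, so there is a surjection $\CA\to\K[\epsilon]/(\epsilon^2)$. Let $\Gamma:=\K\langle a,b\rangle/(a^2,ba,b^2)$, and let $\Gamma'$ be the commutative subalgebra spanned by $1$, $a$ and $ab$. The assignments $\epsilon\mapsto a$ and $\epsilon\mapsto a+ab$ give distinct elements of $\Def(\Gamma')$. They agree in $\Def(\Gamma)$, because $(1+b)^{-1}a(1+b)=a+ab$. Thus $\Def$ does not preserve injections, and so it is not isomorphic to $\Hom_{\proart_1}(A,-)$ for any $A$.
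\end{example}

\end{document}
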